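\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
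\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DdR}{\mathrm{D}_{\mathrm{dR}}}
\newcommand{\Dt}{\mathrm{D}_{\tau}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\lnabla}{\widetilde{\nabla}}

\begin{document}

\title[Symmetric power $\mathcal L$-invariants]{Symmetric power $\mathcal L$-invariants of Hilbert modular forms: unconditional formulae and non-vanishing of twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11F80, 11F41, 11F85}

\begin{abstract}
We express the Greenberg--Benois $\cL$-invariants of the even symmetric powers of a non-CM Hilbert modular form as determinants of logarithmic derivatives of Hecke eigenvalues on unitary eigenvarieties. The totally real field and the prime $p$ are arbitrary. We make none of the global assumptions in the work of Harron and Jorza, and our local hypothesis is necessary for the eigenvariety to be \'etale over weight space. By combining several refinements we also treat the non-standard regular submodules. Finally, in the crystalline case with semisimple Frobenius, we show that for each form the $\cL$-invariant is non-zero for infinitely many twists.
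\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A $p$-adic $L$-function interpolates complex $L$-values multiplied by Euler-like factors at $p$. If one of these factors vanishes, the complex value is expected to reappear in a derivative, multiplied by a constant called the $\cL$-invariant. One would like to compute this constant and to know that it is not zero. We consider both problems for symmetric powers of Hilbert modular forms.

The first examples are due to Ferrero--Greenberg \cite{FG} and Mazur--Tate--Teitelbaum \cite{MTT}. Greenberg and Stevens \cite{GS} found that the $\cL$-invariant of an elliptic curve with split multiplicative reduction is $-2a_p'/a_p$, where $a_p$ is the $U_p$-eigenvalue on a Hida family. Greenberg \cite{Gre}, in the ordinary case, and Benois \cite{Ben} then used Galois cohomology to attach an invariant $\cL(V,D)$ to a critical Galois representation $V$ and a \emph{regular submodule} $D$. Their trivial zero conjecture predicts that
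\[
\lim_{s\to0}s^{-e}L_p(V,D,s)=(-1)^e\,\cL(V,D)\,\mathcal E^+(V,D)\,L(V,0)/\Omega ,
\]
where $e$ counts the vanishing Euler-like factors, $\mathcal E^+$ is the product of the others, and $\Omega$ is a period. This article is about the number $\cL(V,D)$.

Let $F$ be a totally real field, $p$ any prime, and $\pi$ a non-CM cohomological cuspidal representation of $\GL_2(\mathbb A_F)$, with $p$-adic Galois representation $\rho$. For $n\geq1$ put
\[
V_{2n}=\Sym^{2n}\rho\otimes(\det\rho)^{-n},\qquad V=V_{2n}\otimes\chi .
\]
Here $\chi$ is a finite order character which is trivial on the decomposition groups above $p$ and sends every complex conjugation to $(-1)^{n+1}$. The sign makes $V$ critical. The main case is that of odd $n$ and $\chi=1$.

Formulae for $\cL(V_{2n},D)$ were given by Hida \cite{Hid04} and Mok \cite{Mok} for $n=1$, and by Harron \cite{Har} for $n=3$. Hida \cite{Hid07} studied all odd $n$ in the ordinary case, especially at Steinberg primes. The most general formulae are those of Harron and Jorza \cite{HJ}. They take $p$ odd and totally split, $\pi$ of Iwahori level at $p$, and one standard regular submodule. For general $n$ they also assume that the Bloch--Kato Selmer group vanishes, that an eigenvariety is \'etale over weight space, that certain functorial transfers exist, and that the ratios of the Satake parameters at $p$ are not roots of unity. Rosso \cite{Ros} extended Benois' definition to all number fields and treated Siegel--Hilbert forms. Zhang \cite{Zha} recovered the invariants of \cite{HJ} from Hida theory over $\QQ$, under residual hypotheses. For automorphic $\cL$-invariants at Steinberg primes, see \cite{BGW}.

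If $v\mid p$ and $\pi_v$ is not supercuspidal, let $\gamma_v$ be the ratio of the two characters occurring in the Weil--Deligne representation of $\rho$ at $v$. Consider the condition
\begin{itemize}
\item[$(\mathrm R_m)$] for all $v\mid p$, $\pi_v$ is not supercuspidal and $\gamma_v^j\neq1$ for $1\leq j\leq m$.
\end{itemize}
A twist of $\Sym^m\pi$ transfers to a definite unitary group in $m+1$ variables, over an auxiliary extension of $F$ in which the places above $p$ split completely. Each refinement of the transfer gives a point of an eigenvariety $\cE_m$.

\begin{theoremletter}[Theorem \ref{t:etale}]\label{A}
Suppose that no $\pi_v$ with $v\mid p$ is supercuspidal. If $(\mathrm R_m)$ holds, then $\cE_m$ is \'etale over weight space at every non-critical refinement of $\Sym^m\pi$. If $(\mathrm R_m)$ fails, it is \'etale at no refinement of $\Sym^m\pi$.
\end{theoremletter}

The first assertion follows the method of \cite[Ch.~7]{BC} and \cite[\S2]{NT1}; compare also \cite[Theorem D]{Che}. Like all our results, it depends on two theorems of Newton and Thorne: symmetric power functoriality \cite{NT3} and the vanishing of adjoint Selmer groups \cite{NT2}.

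Let $a_{v,0},\dots,a_{v,m}$ be the analytic Hecke eigenvalues above $v$, and put $d_v=[F_v:\QQ_p]$. For $u\mid p$ and $\by=(y_0,\dots,y_m)$, let $\lnabla_{u,\by}$ be the logarithmic derivative which moves the weights above $u$ in the direction $\by$, weighted by $\chi$, and fixes the other weights (see \S\ref{s:classes}). Let $D^+$ be the submodule used in \cite{HJ}.

\begin{theoremletter}[Theorem \ref{t:standard}]\label{B}
Let $m\geq n$. Suppose that $(\mathrm R_m)$ holds and that $D^+$ is regular. Put $B_j=\sum_s(-1)^s\binom ns\binom js\binom{m-j}{n-s}$. Then, for every $\by$ with $\sum_jB_jy_j\ne0$,
\[
\cL(V,D^+)=\det\left(-\frac{\sum_{j=0}^mB_j\lnabla_{u,\by}\,a_{v,j}}{d_v\sum_{j=0}^mB_jy_j}\right)_{u,v\mid p}.
\]
\end{theoremletter}

One may take $m=n$, in which case $B_j=(-1)^j\binom nj$. The idea of projecting a deformation of $\Sym^m\rho$ to $V_{2n}$ is that of \cite{Hid07,Har,HJ}. As in \cite{Hid07,Ros}, the answer is a determinant. In the 2013 version of \cite{HJ} it is a product over the places above $p$, which is not correct in general when there is more than one such place (Remark \ref{r:product}).

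At a principal series place there are typically $\binom{2n}{n}$ regular submodules with a trivial zero. They are indexed by the $n$-element subsets $I$ of $\{\pm1,\dots,\pm n\}$, and $D^+$ corresponds to $\{1,\dots,n\}$. To reach the others we add tangent vectors at several points of $\cE_n$, as one does in the study of the infinite fern \cite{Che}. Define $C_{I,i}\in\QQ$ by
\begin{equation}\label{e:C}
h_I(Z):=1-\sum_{k\in I}Z^k\prod_{l\in I\smallsetminus\{k\}}\frac l{l-k}=(1-Z)^n\sum_{i=0}^nC_{I,i}Z^{-i}.
\end{equation}

\begin{theoremletter}[Theorem \ref{t:all}]\label{C}
Suppose that $(\mathrm R_n)$ holds and that $D=(D_{I_v})_{v\mid p}$ is regular. Let $\Sigma$ be the set of places at which $D$ has a trivial zero. Then
\[
\cL(V,D)=\det\Bigl(-\frac1{d_v}\sum_{i,j=0}^n(-1)^j\binom njC_{I_u,i}\,\lnabla_{u,i}\,a_{v,j}\Bigr)_{u,v\in\Sigma}.
\]
Here $\lnabla_{u,i}$ is the logarithmic derivative in the first weight above $u$, at any non-critical refinement of $\Sym^n\pi$ which puts the $i$-th Frobenius eigenvalue first above $u$.
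\end{theoremletter}

The $D_I$ exhaust the regular submodules unless some $\gamma_v$ has order at most $2n$. If $p$ splits completely, the same proof handles the remaining ones (Remark \ref{r:nonmonomial}). A consequence is that the $\binom{2n}n$ invariants obtained by varying $I_u$ are explicit rational linear combinations of $n+1$ of them (Corollary \ref{c:relations}).

Our last result does not need $(\mathrm R_n)$ and allows trivial zeros of any order.

\begin{theoremletter}[Theorem \ref{t:nonzero}]\label{D}
Suppose that $\rho$ is potentially crystalline with semisimple Frobenius at every $v\mid p$, and let $D$ be any regular submodule. Then $\cL(V\otimes\theta,D)\neq0$ for infinitely many characters $\theta$ of $p$-power order that are trivial at the places above $p$ and $\infty$. The number of such $\theta$ with conductor of norm at most $Y$ is $\gg Y/\log Y$.
\end{theoremletter}

The choice of auxiliary primes in the proof follows Mazur and Rubin \cite{MR}. Passing from a non-zero tame leading term to a non-zero value at a character is modelled on the horizontal $p$-adic $L$-functions of Kriz and Nordentoft \cite{KN}. We avoid residual hypotheses by working up to bounded torsion, as in \cite{NT2}.

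\begin{remark}
We prove nothing about $p$-adic $L$-functions, and Theorem \ref{D} does not decide whether the untwisted invariant vanishes. We also give no formula in terms of Hecke eigenvalues when $(\mathrm R_n)$ fails, as it does for $n\geq2$ and an elliptic curve with $a_p=0$. In that example Theorem \ref{A} shows that the weights are not local coordinates on $\cE_m$ for any $m\geq n$, so a formula would have to take a different shape.
\end{remark}

Section \ref{s:phigamma} describes the $\cL$-invariant in terms of the dual exponential map. Section \ref{s:hmf} classifies regular submodules and constructs the unitary transfer. Theorem \ref{A} is proved in Section \ref{s:families}, Theorems \ref{B} and \ref{C} in Section \ref{s:computing}, and Theorem \ref{D} in Section \ref{s:twists}. The appendix contains the representation theory of $\GL(2)$ that we need.

\section*{Notation}

We fix an isomorphism $\overline\QQ_p\cong\mathbb C$. The coefficient field $L$ is a finite extension of $\QQ_p$, enlarged when necessary, with ring of integers $\cO$. Dimensions are over $L$, and $h^i=\dim H^i$. The cyclotomic character is $\epsilon$, and $\log_pp=0$. A subscript $v$ on a Galois representation or a cohomology class means restriction to $G_{F_v}$. The letter $S$ denotes a finite set of places of $F$, containing those above $p\infty$ and those where the representations under discussion ramify. We use the same letter for the places above $S$ in an extension of $F$.

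\section{\texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules and the \texorpdfstring{$\cL$}{L}-invariant}\label{s:phigamma}

\subsection{Modules over the Robba ring}\label{s:robba}

Let $K/\QQ_p$ have degree $d$. Let $\cR$ be its Robba ring with coefficients in $L$, and $t\in\cR$ Fontaine's element. The rank one $(\varphi,\Gamma)$-module attached to $\delta:K^\times\to L^\times$ is $\cR(\delta)$. The cohomology of $(\varphi,\Gamma)$-modules extends Galois cohomology, satisfies Tate duality, and obeys $h^0-h^1+h^2=-d\cdot\operatorname{rank}$ \cite{Liu}. We need three further facts.

\smallskip
(a) A de Rham $(\varphi,\Gamma)$-module $M$ has a Weil--Deligne representation $\WD(M)$ and a filtered module $\DdR(M)=\bigoplus_{\tau:K\to L}\Dt(M)$. After extending $\tau$ to $\overline K$, we identify $\Dt(M)$ with $\WD(M)$, compatibly with morphisms and tensor products. By Berger's equivalence \cite{Ber}, subrepresentations $D\subset\WD(M)$ correspond to saturated submodules $M(D)\subset M$, and morphisms $\WD(M)\to\WD(M')$ correspond to morphisms $M\to M'[1/t]$. In particular, $H^0(M)=0$ if $\WD(M)$ has no trivial constituent.

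\smallskip
(b) For de Rham $M$ there is a functorial map $\exp^*:H^1(M)\to\Fil^0\DdR(M)$ \cite[\S2]{Nak}. For a Galois representation its kernel is $H^1_g$. We identify $H^1(\cR)$ with $\Hom(K^\times,L)$ by letting $\psi$ correspond to the first order deformation $\cR(1+\varepsilon\psi)$. Put
\[
\ell=\log_p\circ\Nm_{K/\QQ_p},\qquad o=\ord_p\circ\Nm_{K/\QQ_p}.
\]
Thus $\ell$ is the class $\log_p\epsilon$, and $\ell(p)=0$, $o(p)=d$. We normalize $\exp^*$ by $\exp^*(\ell)=1$. Its kernel on $H^1(\cR)$ is $Lo$.

\smallskip
(c) If $\cR^e\subset M\subset t^{-s}\cR^e$, then $H^1(\cR^e)\to H^1(M)$ is bijective. Indeed, $M/\cR^e$ is a torsion $(\varphi,\Gamma)$-module without $\Gamma$-invariants, and torsion modules have $h^2=0$ and $h^0=h^1$ \cite{Liu}.

\subsection{Regular submodules and the Greenberg--Benois invariant}\label{s:def}

In this subsection $V$ is any representation of $G_{F,S}$ which is de Rham above $p$. Consider the following conditions.
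\begin{itemize}
\item[(V1)] $H^1_f(F,V)=0$.
\item[(V2)] For no finite $v$ is there a non-zero morphism $\WD(V_v)\to\WD(L(1))$.
\item[(V3)] $\sum_{v\mid\infty}\dim V/V^{G_{F_v}}=\sum_{v\mid p}\dim\Fil^0\DdR(V_v)$.
\end{itemize}
By (V2) and \cite[\S3]{BK}, we have $H^1_f(F_v,V)=H^1(F_v,V)$ for $v\nmid p$ and $H^1_f(F_v,V)=\ker\exp^*$ for $v\mid p$.

\begin{lemma}\label{l:global}
Under \textup{(V1)} and \textup{(V2)}, the map $\exp^*:H^1(G_{F,S},V)\to\bigoplus_{v\mid p}\Fil^0\DdR(V_v)$ is injective. If \textup{(V3)} also holds, it is bijective.
\end{lemma}

\begin{proof}
The kernel is $H^1_f(F,V)$. By the global Euler characteristic formula, the dimension of the source is at least the left side of (V3).
\end{proof}

Assume (V1)--(V3). A \emph{regular submodule} $D=(D_v)_{v\mid p}$ is a choice of subrepresentations $D_v\subset\WD(V_v)$ with $\Dt(V_v)=D_v\oplus\Fil^0\Dt(V_v)$ for all $\tau$. Let $D_v^1$ be the sum of $D_v$ and the vectors fixed by the Weil group. We assume:
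\begin{itemize}
\item[(V4)] for $v\mid p$, the Weil group acts semisimply on $\WD(V_v)$, and $D^1_v$ is stable under monodromy.
\end{itemize}
The module $M(D_v^1)/M(D_v)$ has trivial Weil--Deligne representation, and by regularity $\Fil^0$ is all of its $\DdR$. It therefore contains $\cR\otimes_L(D_v^1/D_v)$ as in \S\ref{s:robba}(c). This gives a map
\[
\Psi_v:H^1(M(D_v^1))\longrightarrow H^1(M(D_v^1)/M(D_v))=\Hom(F_v^\times,D_v^1/D_v).
\]

\begin{lemma}\label{l:local}
The map $H^1(M(D_v^1))\to H^1(F_v,V)$ is injective. Its image consists of the classes $c$ with $\exp^*c\in\DdR(M(D_v^1))$.
\end{lemma}

\begin{proof}
The quotient $\WD(V_v)/D_v^1$ has no trivial constituent. So the map is injective and $h^0(M(D_v^1))=h^0(F_v,V)$. The Euler characteristic formula now shows that the image has dimension at least $d_v\dim D_v^1+h^0(F_v,V)$. By functoriality the image lies in the stated space, whose dimension is at most
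\[
\dim H^1_f(F_v,V)+\dim\Fil^0\DdR(M(D_v^1))=d_v\dim D_v+h^0(F_v,V)+d_v\dim(D_v^1/D_v).
\]
The two bounds agree.
\end{proof}

Let $H^1_{\mathrm{cyc}}(F_v,V)$ be the space of $c\in H^1(M(D_v^1))$ for which
\[
\Psi_v(c)=\ell\cdot y_v(c)-o\cdot x_v(c)\qquad\text{with }x_v(c),y_v(c)\in D_v^1/D_v.
\]
Let $H^1(D,V)\subset H^1(G_{F,S},V)$ be the subspace defined by these local conditions above $p$. For $y\in D_v^1/D_v$, let $h_v(y)\in\Fil^0\DdR(V_v)$ have as its $\tau$-component the unique lift of $y$ to $D_v^1\cap\Fil^0\Dt(V_v)$. Lemma \ref{l:local} and \S\ref{s:robba}(b) give
\begin{equation}\label{e:cyc}
H^1_{\mathrm{cyc}}(F_v,V)=(\exp^*)^{-1}\bigl(h_v(D_v^1/D_v)\bigr),\qquad \exp^*=h_v\circ y_v\ \text{ on this space}.
\end{equation}
By Lemma \ref{l:global}, the map $y=(y_v):H^1(D,V)\to\bigoplus_vD_v^1/D_v$ is therefore bijective. With $x=(x_v)$, one defines
\[
\cL(V,D)=\det(x\circ y^{-1}).
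\]
For the semistable representations that we study, this is the definition of Benois \cite[\S2.2]{Ben}, as extended to number fields by Rosso \cite[\S3]{Ros}. We have normalized $\ell$ and $o$ to be the restrictions of Benois' basis of $H^1(\QQ_p,L)$, as induction to $\QQ$ dictates.

\subsection{Triangulations in families}

The usual triangulation theorems ask that a Frobenius eigenvalue be simple on each exterior power. This fails for many refinements of $\Sym^m\rho$, so we use the following variant. The argument is a simple case of that of \cite[\S6.3]{KPX}.

\begin{lemma}\label{l:triang}
Let $\mathcal U$ be a reduced affinoid, $M$ a $(\varphi,\Gamma)$-module over $\cR_{\mathcal U}$, and $\delta_0,\dots,\delta_m:K^\times\to\cO(\mathcal U)^\times$ continuous characters. Call a point $z'$ \emph{good} if $M_{z'}$ has a triangulation with graded pieces $\cR(\delta_0(z')),\dots,\cR(\delta_m(z'))$, the first being a submodule. Let $z\in\mathcal U(L)$ be good. Suppose that $z$ has a basis of affinoid neighbourhoods in which good points are Zariski dense, and that $\Hom(\cR(\delta_i(z)),\cR(\delta_j(z)))=0$ for $i<j$. Then the triangulation of $M_z$ extends over a neighbourhood of $z$ to a filtration with graded pieces $\cR_{\mathcal U}(\delta_i)$.
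\end{lemma}

\begin{proof}
The cohomology of $M(\delta_0^{-1})$ is computed by a perfect complex in degrees $[0,2]$, compatibly with base change \cite[\S4.4]{KPX}. After shrinking $\mathcal U$, represent it by a complex $P^0\to P^1\to P^2$ of finite free modules whose differentials vanish at $z$. The rank of $P^0$ is $h^0(M_z(\delta_0(z)^{-1}))=1$. At a good point $H^0$ is non-zero, so the first differential vanishes there. By density and reducedness it vanishes identically. We obtain a map $\cR_{\mathcal U}(\delta_0)\to M$ whose fibre at every point $z'$ spans $\Hom(\cR(\delta_0(z')),M_{z'})$. At a good point this fibre is thus the first step of the given triangulation.

The dual map is surjective at $z$. Choose a model over a half-open annulus on which this remains true, and a closed subannulus whose Frobenius translates cover it. Over the closed annulus, the support of the cokernel is an affinoid which misses the fibre of $z$. Generators of the maximal ideal of $z$ generate the unit ideal on this support, so the support misses the fibres over a whole neighbourhood of $z$. Shrinking $\mathcal U$ and applying Frobenius, we find that the dual map is surjective. Hence $M/\cR_{\mathcal U}(\delta_0)$ is a $(\varphi,\Gamma)$-module. It satisfies the hypotheses with $\delta_1,\dots,\delta_m$, and we conclude by induction.
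\end{proof}

\section{Hilbert modular forms and their symmetric powers}\label{s:hmf}

\subsection{Galois representations}\label{s:galois}

From now on $\pi$, $\rho$, $\chi$ and $V=V_{2n}\otimes\chi$ are as in the introduction. The representation $\rho$ is totally odd, is de Rham with distinct Hodge--Tate weights at each embedding, and satisfies local-global compatibility at all finite places. Since $\pi$ is not CM, the Zariski closure of its image contains $\SL_2$. Taking commutators, we see that this remains true over any solvable Galois extension of $F$, finite or not.

For $v\mid p$ and $\tau:F_v\to L$, the filtration of $\Dt(\rho_v)$ has one proper step, the \emph{Hodge line} $L\lambda_\tau$. The steps of the filtration on $\Sym^m\Dt(\rho_v)$ are the multiples of $\lambda_\tau^k$, and $\Fil^0\Dt(V_v)$ consists of the multiples of $\lambda_\tau^n$. The latter space has dimension $n+1$. So does the $(-1)$-eigenspace of each complex conjugation on $V$, by the choice of $\chi$. Hence (V3) holds.

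\subsection{Regular submodules}\label{s:regular}

Assume $(\mathrm R_n)$ and fix $v\mid p$. Choose a basis $e_1,e_2$ of $\WD(\rho_v)$ of eigenvectors for the Weil group. If $\pi_v$ is special, let $e_1$ span the kernel of monodromy. Put
\[
f_k=e_1^{n+k}e_2^{n-k}\otimes(e_1\wedge e_2)^{-n}\quad(|k|\leq n),\qquad g_j=e_1^{m-j}e_2^j\quad(0\leq j\leq m).
\]
The Weil group acts on $f_k$ by $\gamma_v^k$, so its fixed space in $\WD(V_v)$ is $Lf_0$. Rescaling $e_1$ and $e_2$ does not change $f_0$.

For an $n$-element set $I\subset\{-n,\dots,n\}$, let $D_I=\langle f_k:k\in I\rangle$, and put $D^+=D_{\{1,\dots,n\}}$. If $\pi_v$ is special, $D^+$ is the only subrepresentation of dimension $n$. If $\pi_v$ is a principal series, every $D_I$ is a subrepresentation, and there are no others of dimension $n$ unless $\gamma_v$ has order at most $2n$. In all cases $D_v^1=D_v+Lf_0$, and (V4) holds. There is a trivial zero at $v$ precisely when $f_0\notin D_v$.

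A \emph{refinement} of $\Sym^m\rho_v$ is an ordering of $\{0,\dots,m\}$. If $\pi_v$ is special, only the \emph{standard} ordering $0,1,\dots,m$ is allowed. Ordering the $g_j$ accordingly gives a flag of subrepresentations of $\WD(\Sym^m\rho_v)$. The refinement is \emph{non-critical} if this flag is opposite to the Hodge filtration for every $\tau$.

\begin{lemma}\label{l:regular}
Suppose that $D_I$ is regular. Then one of the following holds.
\begin{enumerate}
\item No Hodge line is $Le_1$ or $Le_2$. Every refinement is non-critical, and every $D_{I'}$ which is a subrepresentation is regular.
\item Some Hodge line is $Le_2$ and none is $Le_1$. We have $I=\{1,\dots,n\}$, and the standard refinement is non-critical.
\item Some Hodge line is $Le_1$ and none is $Le_2$. We have $I=\{-1,\dots,-n\}$, and the refinement $m,\dots,0$ is non-critical.
\end{enumerate}
\end{lemma}

\begin{proof}
If the Hodge line at $\tau$ is neither $Le_1$ nor $Le_2$, rescale so that $\lambda_\tau=e_1-e_2$, and put $Z=e_1/e_2$. By Vandermonde's determinant, a non-zero Laurent polynomial with at most $k$ terms is not divisible by $(1-Z)^k$. So all the transversality conditions hold at $\tau$. If the Hodge line is $Le_2$, then $\Fil^0\Dt(V_v)=\langle f_k:k\leq0\rangle$. This forces $I=\{1,\dots,n\}$, and the standard flag is opposite to the Hodge filtration at $\tau$. The case of $Le_1$ is symmetric.
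\end{proof}

\subsection{Automorphy and transfer to unitary groups}\label{s:transfer}

No condition at $p$ is needed in this subsection. Choose an imaginary quadratic field $K_1$ in which $p$ splits. By \cite[\S4.1]{CHT} there is an algebraic character $\omega$ of $G_{FK_1}$ with $\omega\omega^c=(\epsilon\det\rho)^{-1}$. Enlarge $S$ to contain the places below the ramification of $\omega$ and those above the primes ramified in $K_1$. Choose an imaginary quadratic field $K_2$ in which all primes below $S$ split. Let $F_\chi$ be the field cut out by $\chi$, and put $E=F_\chi K_1K_2$.

Then $E$ is a CM field, abelian over $F$, in which every $v\mid p$ splits completely. Let $E^+$ be its maximal totally real subfield, and $\eta$ the quadratic character of $E/E^+$. As $E=E^+K_1=E^+K_2$, the extension $E/E^+$ is unramified at all finite places, and split at the finite places in $S$. Note that $\chi|_{G_{E^+}}=\eta^{n+1}$. Put
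\[
r=\Sym^m(\rho\otimes\omega)|_{G_E},\qquad\text{so that}\qquad r^c\cong r^\vee\otimes\epsilon^{-m}.
\]

By \cite[Theorem A]{NT3}, $\Sym^m\pi$ is cuspidal automorphic. Since $r$ is irreducible, solvable base change \cite{AC} shows that $r$ is attached to a regular algebraic, conjugate self-dual, cuspidal representation $\Pi$ of $\GL_{m+1}(\mathbb A_E)$. It is unramified outside $S$. By a theorem of Labesse, recalled in \cite[\S1]{NT1}, $\Pi$ descends to the definite unitary group $G$ in $m+1$ variables over $E^+$ which is quasi-split at all finite places. The descent is unramified outside $S$ and has the same local components as $\Pi$ at the split places.

The representation $\ad r=\End(r)$ extends to $G_{E^+}$. A complex conjugation acts by $X\mapsto-X^*$, where the adjoint is taken for a symmetric pairing \cite[\S1]{NT2}.

\begin{proposition}\label{p:selmer}
As a representation of $G_{E^+}$, we have $\ad r\cong\bigoplus_{k=0}^mV_{2k}\otimes\eta^{k+1}$. Conditions \textup{(V1)} and \textup{(V2)} hold for $\ad r$ over $E^+$, and for $V$ over $F$.
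\end{proposition}

\begin{proof}
Over $E$, $\ad r$ is the sum of the absolutely irreducible representations $V_{2k}$, which have different dimensions. Over $E^+$ each summand is therefore $V_{2k}$ or $V_{2k}\otimes\eta$. The $(-1)$-eigenspace of complex conjugation has dimension $k+1$ on $V_{2k}\otimes\eta^{k+1}$, and $k$ on the other twist. On $\ad r$ it has dimension $(m+1)(m+2)/2=\sum_k(k+1)$. This proves the first claim.

Theorem A of \cite{NT2} says that $H^1_f(E^+,\ad r)=0$ for any such $\Pi$ and any $p$, provided that $r(G_{E(\mu_{p^\infty})})$ is enormous. This condition holds for symmetric powers of a representation whose Zariski closure contains $\SL_2$; see \cite[\S2 and Theorem 5.6]{NT2}. Every local component of $\Pi$ is generic. By local-global compatibility \cite{Car} and \cite[Lemma 1.1.3]{All}, there is no non-zero morphism $\WD(r_w)\to\WD(r_w(1))$ at any finite place $w$. This gives (V2) for $\ad r$. Finally, take $m=n$. Then $V|_{G_{E^+}}$ is a direct summand of $\ad r$, and both conditions descend from $E^+$ to $F$.
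\end{proof}

\section{Eigenvarieties and families of Galois representations}\label{s:families}

\subsection{The unitary eigenvariety}

Let $H=\Gal(E/FK_1)$. For each $v\mid p$, let $\tilde v$ be the place of $E$ determined by our decomposition group at $v$. The set $\widetilde S_p=\{\sigma\tilde v:\sigma\in H,\ v\mid p\}$ contains exactly one place above each $p$-adic place of $E^+$. For $w\in\widetilde S_p$ above $v$, we have $E_w=F_v$ and $\ad r_w=\End\Sym^m\rho_v$.

Let $\cW$ be the rigid space of characters of $\prod_{w\in\widetilde S_p}(\cO_{E_w}^\times)^{m+1}$. Fix a tame level, hyperspecial outside $S$, for which the descent of $\Pi$ has fixed vectors. Let $\cE=\cE_m$ be the corresponding eigenvariety of $G$, defined by means of Emerton's Jacquet module. We use the following properties, for which see \cite[\S2]{NT1} and \cite[\S\S2--3]{BHS}.

\begin{itemize}
\item[(E1)] $\cE$ is reduced and equidimensional of dimension $\dim\cW$. For each $w\in\widetilde S_p$ it carries an ordered tuple of $m+1$ characters $\delta_{w,j}:E_w^\times\to\cO(\cE)^\times$. Their restrictions to the units define the weight map $\kappa:\cE\to\cW$. A tangent vector which kills these characters and the Hecke operators at the split places outside $S$ is zero.
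\item[(E2)] $\cE$ carries a continuous pseudocharacter of $G_{E,S}$, with the same conjugate self-duality as $r$. Up to constants, the Hecke operators just mentioned are the coefficients of its characteristic polynomials of Frobenius.
\item[(E3)] An automorphic representation of $G$ of this tame level, together with a character occurring in its smooth Jacquet module at $p$, defines a \emph{classical point}. At a non-critical classical point, the Galois representation has a triangulation at $w$ with parameters $\delta_{w,j}$. Every classical point has a basis of affinoid neighbourhoods in which the non-critical classical points are Zariski dense.
\item[(E4)] The dual of Emerton's Jacquet module is given by a coherent sheaf on $\cE$, on which the diagonal torus acts by the $\delta_{w,j}$, up to a fixed twist. In particular, on the generalized eigenspace in the smooth Jacquet module that defines a classical point $z$, the torus acts through the local ring of $\kappa^{-1}(\kappa(z))$ at $z$.
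\end{itemize}

Suppose that no $\pi_v$ with $v\mid p$ is supercuspidal. If $\pi_v$ is a principal series and $w\mid v$, then $\Pi_w$ is generic with trivial monodromy. It is thus an irreducible principal series, and all orderings of its characters occur in its Jacquet module. If $\pi_v$ is special, then $\Pi_w$ is a twist of the Steinberg representation, and only the standard ordering occurs. So the points attached to $\Pi$ are given by a refinement at each $w\in\widetilde S_p$. We call them the refinements of $\Sym^m\pi$.

Near such a point we number the characters so that $\delta_{w,j}$ is in the position that $j$ occupies in the ordering, and we put
\[
a_{v,j}=\delta_{\tilde v,j}(p).
\]
Up to a constant, this is the ratio of the eigenvalues of two consecutive Hecke operators at $\tilde v$ attached to the matrices $\diag(p,\dots,p,1,\dots,1)$.

\subsection{Tangent vectors and \'etaleness}

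Assume $(\mathrm R_m)$ and let $z$ be a non-critical refinement of $\Sym^m\pi$. Let $\mathfrak b_w\subset\WD(\ad r_w)$ be the stabilizer of the flag at $w$. The constituents of $\WD(\ad r_w)/\mathfrak b_w$ are among the $\gamma_v^j$ with $0<|j|\leq m$. Hence $H^1(M(\mathfrak b_w))$ is a subspace of $H^1(E_w,\ad r)$. The action on the graded piece spanned by $g_j$ is a morphism $\diag_j:M(\mathfrak b_w)\to\cR$. Two opposite Borel subalgebras meet in a Cartan subalgebra, so non-criticality gives
\begin{equation}\label{e:cartan}
(\diag_j)_j:\ \Fil^0\DdR(M(\mathfrak b_w))\xrightarrow{\ \sim\ }(E_w\otimes_{\QQ_p}L)^{m+1}.
\end{equation}
For a tangent vector $\xi$ at $z$, put $\psi_{w,j}=\xi(\delta_{w,j})/\delta_{w,j}(z)\in\Hom(E_w^\times,L)$.

\begin{lemma}\label{l:tangent}
The derivative of the pseudocharacter along $\xi$ is given by a class $c_\xi\in H^1(G_{E^+,S},\ad r)$. For $w\in\widetilde S_p$ we have $c_{\xi,w}\in H^1(M(\mathfrak b_w))$ and $\diag_j(c_{\xi,w})=\psi_{w,j}$.
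\end{lemma}

\begin{proof}
As $r$ is absolutely irreducible, the pseudocharacter is the trace of a representation on an affinoid neighbourhood of $z$ \cite[\S\S1.4, 4.3]{BC}. Pulling back along $\xi$ gives a first order deformation of $r$. It is conjugate self-dual, so its class is fixed by $\Gal(E/E^+)$ and extends uniquely to $G_{E^+,S}$. By $(\mathrm R_m)$ the modules $\cR(\delta_{w,j}(z))$ have distinct Weil--Deligne representations. So (E3) allows us to apply Lemma \ref{l:triang}, and the triangulation at $w$ extends to the deformation, with parameters $\delta_{w,j}(z)(1+\varepsilon\psi_{w,j})$. In a basis adapted to it, the cocycle of the deformation is triangular with diagonal entries $\psi_{w,j}$.
\end{proof}

\begin{theorem}\label{t:etale}
Suppose that no $\pi_v$ with $v\mid p$ is supercuspidal, and let $z$ be a refinement of $\Sym^m\pi$. If $(\mathrm R_m)$ holds and $z$ is non-critical, then $\kappa$ is \'etale at $z$. If $(\mathrm R_m)$ fails, then $\kappa$ is not \'etale at $z$.
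\end{theorem}

\begin{proof}
In the first case, let $\xi$ be killed by $d\kappa$. Each $\psi_{w,j}$ vanishes on the units, so $\exp^*\psi_{w,j}=0$. By Lemma \ref{l:tangent} and \eqref{e:cartan}, $\exp^*c_{\xi,w}=0$ for all $w\in\widetilde S_p$. Proposition \ref{p:selmer} and Lemma \ref{l:global} give $c_\xi=0$. Thus $\xi$ kills the pseudocharacter, and $\psi_{w,j}=\diag_j(c_{\xi,w})=0$. By (E1) and (E2), $\xi=0$. So $d\kappa$ is injective at $z$. Since $\cW$ is smooth and $\cE$ has dimension $\dim\cW$ at $z$, it follows that $\cE$ is smooth at $z$ and that $\kappa$ is \'etale there.

In the second case, some $\Pi_w$ is an irreducible principal series in which two of the inducing characters coincide. Let $\nu$ be the character of the diagonal torus defining $z$ at $w$. By the geometric lemma, $\nu$ has multiplicity at least two in the normalized Jacquet module $J(\Pi_w)$. By Frobenius reciprocity, $\Hom(J(\Pi_w),\nu)=\End(\Pi_w)$ is one-dimensional. So the torus does not act by scalars on the generalized $\nu$-eigenspace. By (E4), the fibre of $\kappa$ is not reduced at $z$.
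\end{proof}

\section{Formulae for the \texorpdfstring{$\cL$}{L}-invariants}\label{s:computing}

Throughout this section $m\geq n$ and $(\mathrm R_m)$ holds. Let $\pr:\End\Sym^m\rho\to V_{2n}$ be the projection of Proposition \ref{p:plethysm}. By Proposition \ref{p:selmer}, it is a $G_{E^+}$-equivariant map $\ad r\to V$.

\subsection{Cohomology classes from the eigenvariety}\label{s:classes}

For $v\mid p$, put $D_v^\sharp=\WD(V_v)$ if $\pi_v$ is a principal series, and $D_v^\sharp=\langle f_0,\dots,f_n\rangle$ if it is special. In both cases $H^1(M(D_v^\sharp))$ is a subspace of $H^1(F_v,V)$. The coefficient of $f_0$ is a morphism from $D_v^\sharp$ to the trivial representation. By \S\ref{s:robba}(a) and (c), it induces a map
\[
\Phi_v:H^1(M(D_v^\sharp))\longrightarrow\Hom(F_v^\times,L).
\]
This map does not depend on a regular submodule or on a refinement. That is what will allow us to combine different points of $\cE$.

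Let $D$ be regular, and put $\Sigma=\{v:f_0\notin D_v\}$. For $v\in\Sigma$, the coefficient of $f_0$ vanishes on $D_v$, so $\Psi_v=\Phi_v\cdot f_0$ on $H^1(M(D_v^1))$. For $u\mid p$ and $h\in\Fil^0\DdR(V_u)$, Lemma \ref{l:global} gives a unique class $c[u,h]\in H^1(G_{F,S},V)$ whose dual exponential is $h$ at $u$ and $0$ at the other places above $p$. By \eqref{e:cyc}, the classes $c[u,h_u(f_0)]$ with $u\in\Sigma$ form a basis of $H^1(D,V)$ in which $y$ is the identity matrix. Since $\ell(p)=0$ and $o(p)=d_v$, we get
\begin{equation}\label{e:L}
\cL(V,D)=\det\Bigl(-\frac1{d_v}\,\Phi_v\bigl(c[u,h_u(f_0)]_v\bigr)(p)\Bigr)_{u,v\in\Sigma}.
\end{equation}

Choose a non-critical refinement of $\Sym^m\rho_v$ for each $v\mid p$, and use it at all $w\in\widetilde S_p$ above $v$. Let $z\in\cE$ be the resulting point; from now on we only consider points of this kind. Given $u\mid p$ and $\by\in L^{m+1}$, Theorem \ref{t:etale} provides a unique tangent vector $\xi$ at $z$ such that, on the units,
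\[
\psi_{\sigma\tilde u,j}=\chi(\sigma)\,y_j\,\ell\quad(\sigma\in H),\qquad\psi_{w,j}=0\quad(w\nmid u).
\]
For an invertible function $a$, put $\lnabla_{u,\by}\,a=\xi(a)/a(z)$. Let $X(\by)\in\Fil^0\DdR(M(\mathfrak b_{\tilde u}))$ be the element corresponding to $\by$ under \eqref{e:cartan}.

\begin{proposition}\label{p:key}
The class $c=c[u,\pr X(\by)]$ satisfies, for every $v\mid p$,
\[
c_v\in H^1(M(D_v^\sharp))\qquad\text{and}\qquad\Phi_v(c_v)(p)=\sum_{j=0}^mB_j\lnabla_{u,\by}\,a_{v,j}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:tangent} and \eqref{e:cartan}, the dual exponential of $c_\xi$ is $\chi(\sigma)X(\by)$ at $\sigma\tilde u$, and $0$ at the other places of $\widetilde S_p$.

Now view $c|_{G_E}$ as a class with coefficients in $V_{2n}$. For $\sigma\in G_F$ and $g\in G_{E_{\tilde v}}$ we have $c(\sigma g\sigma^{-1})=\chi(\sigma)\,\sigma c(g)$ up to a coboundary, where $\sigma$ acts through $V_{2n}$. So the localization of $c|_{G_E}$ at $\sigma\tilde v$, as an element of $H^1(F_v,V_{2n})$, is $\chi(\sigma)c_v$. Hence $c|_{G_{E^+}}$ and $\pr(c_\xi)$ have the same dual exponentials. They are equal by Lemma \ref{l:global}, and in particular $c_v=\pr(c_{\xi,\tilde v})$.

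By Proposition \ref{p:plethysm}, $\pr$ maps $\mathfrak b_{\tilde v}$ into $D_v^\sharp$, and the coefficient of $f_0$ in $\pr X$ is $\sum_jB_j\diag_j(X)$. Lemma \ref{l:tangent} gives $\Phi_v(c_v)=\sum_jB_j\psi_{\tilde v,j}$. It remains to evaluate at $p$.
\end{proof}

\subsection{The standard regular submodule}

\begin{theorem}\label{t:standard}
Suppose that $D^+$ is regular at every $v\mid p$. Then the standard refinement $z$ is non-critical. If $\sum_jB_jy_j\neq0$, then, with derivatives taken at $z$,
\[
\cL(V,D^+)=\det\left(-\frac{\sum_jB_j\lnabla_{u,\by}\,a_{v,j}}{d_v\sum_jB_jy_j}\right)_{u,v\mid p}.
\]
\end{theorem}

\begin{proof}
The first claim is contained in Lemma \ref{l:regular}. At each $\tau$ the matrix $X(\by)$ is upper triangular with diagonal $\by$. By Proposition \ref{p:plethysm}, $\pr X(\by)$ lies in $\Fil^0$ and is congruent to $(\sum_jB_jy_j)f_0$ modulo $D^+$. It therefore equals $(\sum_jB_jy_j)h_u(f_0)$. Now combine \eqref{e:L} with Proposition \ref{p:key}.
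\end{proof}

\begin{remark}\label{r:product}
The product formulae in the 2013 version of \cite{HJ} treat $x\circ y^{-1}$ as a diagonal matrix. Their Theorem A allows CM forms, and the following example shows that the determinant is needed there. Let $p=5$ and $F=\QQ(\sqrt{11})$, and let $\pi$ be the base change of the elliptic curve of conductor $32$. The Selmer group vanishes by \cite[Theorem 5.4]{NT2}, and the eigenvariety is \'etale at the ordinary point by Hida theory. The trivial zeros of $\operatorname{Ind}_F^\QQ V_2$ come from the quadratic characters of $\QQ(i)$ and $\QQ(\sqrt{-11})$. Their $\cL$-invariants are
\[
\cL_1=\pm\log_5\frac{2+i}{2-i},\qquad\cL_2=\pm\log_5\frac{3+\sqrt{-11}}{3-\sqrt{-11}},
\]
so $\cL(V_2,D^+)=\cL_1\cL_2$. The product formula uses the parallel weight family, which is a base change, and gives $\cL_1^2$. The two arguments of $\log_5$ have complex absolute value one, are not roots of unity, and lie in different quadratic fields. Hence $\cL_1\neq0$ and $\cL_1\neq\cL_2$.
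\end{remark}

\subsection{The other regular submodules}

Take $m=n$. We first check that \eqref{e:C} makes sense. Write $h_I=\sum_kh_{I,k}Z^k$. Lagrange interpolation gives $\sum_kh_{I,k}P(k)=0$ for every polynomial $P$ of degree less than $n$. So $(1-Z)^n$ divides $h_I$, and the exponents of the quotient lie in $[-n,0]$.

Let $z_{u,i}$ be any non-critical point whose ordering at $u$ begins with $i$. Write $\lnabla_{u,i}$ for $\lnabla_{u,\by}$ at $z_{u,i}$, where $y_i=1$ and the other entries of $\by$ are $0$.

\begin{theorem}\label{t:all}
Let $D=(D_{I_v})$ be regular, and let $\Sigma=\{v:0\notin I_v\}$. A point $z_{u,i}$ exists whenever $u\in\Sigma$ and $C_{I_u,i}\neq0$. Omitting the terms with $C_{I_u,i}=0$, we have
\[
\cL(V,D)=\det\Bigl(-\frac1{d_v}\sum_{i,j=0}^n(-1)^j\binom njC_{I_u,i}\,\lnabla_{u,i}\,a_{v,j}\Bigr)_{u,v\in\Sigma}.
\]
\end{theorem}

\begin{proof}
Fix $u\in\Sigma$ and write $I=I_u$. If $I=\{1,\dots,n\}$, then $h_I=(1-Z)^n$, and the only non-zero coefficient is $C_{I,0}=1$. If $I=\{-1,\dots,-n\}$, it is $C_{I,n}=(-1)^n$. The existence of the $z_{u,i}$ now follows from Lemma \ref{l:regular}, applied at every place above $p$.

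Let $X_i$ be the element $X(\by)$ at $z_{u,i}$. At each $\tau$, it is the projector onto $Lg_i$ whose kernel is the space of multiples of $\lambda_\tau$. Indeed, that projector preserves the Hodge filtration and every flag beginning with $Lg_i$, and it has the required diagonal entries. We claim that
\begin{equation}\label{e:h}
h_u(f_0)=\sum_iC_{I,i}\pr X_i .
\end{equation}
This can be checked for each $\tau$ separately.

Suppose first that the Hodge line is neither $Le_1$ nor $Le_2$. Rescale so that $\lambda_\tau=e_1-e_2$, and identify $f_k$ with $Z^k$. Then $X_i$ sends every $g_j$ to $g_i$, so Proposition \ref{p:plethysm} gives
\[
\pr X_i=\sum_j(-1)^j\binom njZ^{j-i}=Z^{-i}(1-Z)^n .
\]
The right side of \eqref{e:h} is thus $h_I(Z)$. It lies in $\Fil^0$ and is congruent to $f_0$ modulo $D_I$, as required.

If the Hodge line is $Le_2$, then $I=\{1,\dots,n\}$ and $X_0$ is the coordinate projector onto $Lg_0$. Both sides of \eqref{e:h} are $f_0$. If it is $Le_1$, then $I=\{-1,\dots,-n\}$ and $\pr X_n=(-1)^nf_0$, so again both sides are $f_0$. This proves the claim.

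The class $c[u,h]$ is linear in $h$. So the theorem follows from \eqref{e:L}, \eqref{e:h}, and Proposition \ref{p:key} at each of the points $z_{u,i}$.
\end{proof}

\begin{corollary}\label{c:relations}
Suppose that $\pi_u$ is a principal series and that no Hodge line at $u$ is $Le_1$ or $Le_2$. Fix regular $D_{I_v}$ for $v\neq u$, and write $\cL_I$ for the invariant with $I_u=I$. Put $I(i)=\{-i,\dots,n-i\}\smallsetminus\{0\}$. Then, for every $I$ not containing $0$,
\[
\cL_I=\sum_{i=0}^n(-1)^i\binom niC_{I,i}\,\cL_{I(i)} .
\]
\end{corollary}

\begin{proof}
We have $Z^{-i}(1-Z)^n=(-1)^i\binom nih_{I(i)}$. Only the row indexed by $u$ in Theorem \ref{t:all} depends on $I$, and it is linear in $h_I$.
\end{proof}

For example, if $n=3$, then $10\,\cL_{\{-3,1,2\}}=18\,\cL_{\{-1,1,2\}}-9\,\cL_{\{-2,-1,1\}}+\cL_{\{-3,-2,-1\}}$.

\begin{remark}\label{r:nonmonomial}
Suppose that $F_u=\QQ_p$ and that $D_u$ is regular but not of the form $D_I$. Then $\gamma_u$ has finite order, so $e_1$ and $e_2$ have the same slope. By weak admissibility neither spans the Hodge line. All refinements at $u$ are then non-critical, and the $Z^{-i}(1-Z)^n$ form a basis of $\Fil^0\DdR(V_u)$. Theorem \ref{t:all} holds with the same proof if, for $u\in\Sigma$, the $C_{I_u,i}$ are replaced by the coordinates of $h_u(f_0)$ in this basis. So when $p$ splits completely, $(\mathrm R_n)$ suffices to treat every regular submodule.
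\end{remark}

\section{Non-vanishing for twists}\label{s:twists}

We no longer assume $(\mathrm R_n)$. Enlarge $S$ so that the ring of $S$-integers $\cO_{F,S}$ is principal. Let $\Theta$ be the group of characters of $G_F$ of $p$-power order which are trivial on the decomposition groups at $S$. The results of \S\ref{s:galois} and \S\ref{s:transfer} apply to every $V\otimes\theta$ with $\theta\in\Theta$.

Fix subspaces $\Lambda_v\subset H^1(F_v,V)$ for $v\mid p$, with $\dim\Lambda_v=\dim H^1_f(F_v,V)$. Let $\Sel(\theta)$ be the space of classes in $H^1(G_{F,S'},V\otimes\theta)$ which lie in $\Lambda_v$ for all $v\mid p$. Here $S'\supset S$ is a finite set containing the ramification of $\theta$. By Lemma \ref{l:global}, its choice does not matter.

\begin{proposition}\label{p:twist}
The number of $\theta\in\Theta$ with conductor of norm at most $Y$ and with $\Sel(\theta)=0$ is $\gg Y/\log Y$.
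\end{proposition}

\subsection{Auxiliary primes}

Put $F_N=F(\mu_{p^N},(\cO_{F,S}^\times)^{1/p^N})$ and $F_\infty=\bigcup_NF_N$. Suppose that $q\notin S$ splits completely in $F_N$. Then $(\cO_F/q)^\times/\cO_{F,S}^\times$ has a cyclic quotient of order $p^N$. Class field theory gives a homomorphism $\lambda_q:G_F\to\ZZ/p^N$ which is trivial at $S$, unramified outside $q$, and surjective on inertia at $q$.

Taking $N=1$, we see that $\Theta$ has $\gg Y/\log Y$ elements with conductor of norm at most $Y$. So in proving the proposition we may assume that $\Sel(\theta_0)\neq0$ for some $\theta_0$. After replacing $\chi$ by $\chi\theta_0$ and enlarging $S$, we may assume that $\Sel=\Sel(1)$ has dimension $s\geq1$.

By Lemma \ref{l:global}, the source and target of $H^1(G_{F,S},V)\to\bigoplus_{v\mid p}H^1(F_v,V)/\Lambda_v$ have the same dimension. So the cokernel has dimension $s$. Poitou--Tate duality gives an $s$-dimensional space $\Sel^*\subset H^1(G_{F,S},V^*(1))$ of classes which are orthogonal to $\Lambda_v$ for $v\mid p$ and trivial at the other places of $S$.

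Every element of $\ker\chi\subset G_{F,S}$ has the eigenvalue $1$ on $V$. Hence the set $\Omega$ of those for which this eigenvalue is simple is open in $G_{F,S}$.

\begin{lemma}\label{l:elements}
There are $\sigma_1,\dots,\sigma_s\in\Omega$, fixing $F_\infty$, such that evaluation of cocycles gives isomorphisms
\[
\Sel\xrightarrow{\ \sim\ }\bigoplus_iV/(\sigma_i-1)V,\qquad\Sel^*\xrightarrow{\ \sim\ }\bigoplus_iV^*(1)/(\sigma_i-1)V^*(1).
\]
\end{lemma}

\begin{proof}
For $\sigma\in\Omega$ fixing $F_\infty$, both spaces of coinvariants are lines. By induction it suffices, given non-zero $c\in\Sel$ and $c^*\in\Sel^*$, to find such a $\sigma$ at which both evaluate non-trivially.

Let $F'$ be the field cut out by $V$, $\chi$ and $\epsilon$, and let $F''=F'F_\infty$. The $p$-adic Lie group $\Gal(F'/F)$ has a faithful semisimple representation, so its Lie algebra is reductive. This Lie algebra acts on $V$ and $V^*(1)$ semisimply and without invariants. By Lazard's comparison with Lie algebra cohomology, $H^1(\Gal(F'/F),-)$ vanishes on both. The group $\Gal(F''/F')$ is abelian, and $G_F$ acts on it by $\epsilon$. It has no non-zero equivariant map to $V$ or $V^*(1)$, since these are irreducible of dimension greater than one. By inflation-restriction, $c$ and $c^*$ restrict to non-zero homomorphisms on $G_{F''}$. Their images are $G_F$-stable, so they span $V$ and $V^*(1)$.

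By \S\ref{s:galois}, there is some $\sigma_0\in\Omega$ fixing $F_\infty$. A group is not the union of two proper subgroups. So there is $g\in G_{F''}$ for which $c(g)$ and $c^*(g)$ are both non-zero in the $\sigma_0$-coinvariants. We have $c(g^k\sigma_0)=kc(g)+c(\sigma_0)$, and likewise for $c^*$. Thus $\sigma=g^k\sigma_0$ works for all but at most two integers $k$.
\end{proof}

Let $T\subset V$ be a stable lattice, let $A=V/T$, and let $\overline\Lambda_v$ be the image of $\Lambda_v$ in $H^1(F_v,A)$. Let $\Sel(A)\subset H^1(G_{F,S},A)$ be defined by the conditions $\overline\Lambda_v$ above $p$. It contains the image of $\Sel$ with finite index. Choose free $\cO$-modules $\Sel_T\subset H^1(G_{F,S},T)$ and $\Sel_T^*\subset H^1(G_{F,S},T^*(1))$ of rank $s$ which span $\Sel$ and $\Sel^*$. After scaling, $\Sel_T^*$ is locally trivial at the places of $S$ not above $p$.

The cokernels of the integral versions of the maps in Lemma \ref{l:elements} are finite. They are presented by matrices which depend continuously on the $\sigma_i$. Hence there is a neighbourhood $U=\prod_iU_i\subset\Omega^s$ of $(\sigma_i)$ on which their orders are bounded. For $(\phi_i)\in U$, each $T/(\phi_i-1)T$ has rank one, and $A/(\phi_i-1)A=(T/(\phi_i-1)T)\otimes L/\cO$. So a single power of $p$ kills, for all $(\phi_i)\in U$, both
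\begin{equation}\label{e:bounded}
\ker\Bigl(\Sel(A)\to\bigoplus_iA/(\phi_i-1)A\Bigr)\quad\text{and}\quad\operatorname{coker}\Bigl(\Sel_T^*\to\bigoplus_iT^*(1)/(\phi_i-1)T^*(1)\Bigr).
\end{equation}

Given $N\geq1$, let $Q=\{q_1,\dots,q_s\}$ consist of distinct primes outside $S$ such that $q_i$ splits completely in $F_{2N}$ and has an arithmetic Frobenius $\phi_i\in U_i$. By Chebotarev's theorem, each $q_i$ may be chosen in a set of positive density. Put $\lambda=\sum_i\lambda_{q_i}:G_F\to\ZZ/p^N$. It cuts out a cyclic extension $F_Q/F$ of degree $p^N$, split at $S$ and totally ramified at each $q_i$. Let $\Delta$ be its Galois group, and let $1+X\in\cO[\Delta]$ be the generator on which $\lambda$ is $1$. Let
\[
\mathcal S\subset H^1(G_{F_Q,S\cup Q},A)
\]
be the $\cO[\Delta]$-module defined by the conditions $\overline\Lambda_v$ at all places above $p$. Let $\mathcal X$ be its Pontryagin dual, on which $\cO[\Delta]$ acts by transposition.

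\begin{lemma}\label{l:bockstein}
There are integers $C,k\geq1$, independent of $N$ and $Q$, such that $\mathcal X$ is generated by $k$ elements over $\cO[\Delta]$ and $p^CX\mathcal X\subset(p^N,X^2)\mathcal X$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded independently of $N$ and $Q$. The invariants of $A$ over $F_Q$ lie in its invariants over $F^{\mathrm{ab}}$, which are finite. Since $\Delta$ is cyclic, the restriction map
\begin{equation}\label{e:res}
H^1(G_{F,S\cup Q},A)\longrightarrow H^1(G_{F_Q,S\cup Q},A)^\Delta
\end{equation}
has kernel and cokernel of bounded order. If $\varpi$ is a uniformizer of $\cO$, then $H^1(G_{F,S\cup Q},A[\varpi])$ has bounded order, because $Q$ has $s$ elements. Hence $\mathcal S[\varpi,X]$ has bounded order, and Nakayama's lemma gives $k$.

For the second claim, let $c\in\mathcal S$ be killed by $p^N$ and $X^2$. We must show that a bounded power of $p$ kills $Xc$.

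First, $Xc$ is locally trivial at the prime above each $q\in Q$. The local cohomology may be computed on the quotient of $G_{F_q}$ by the prime-to-$p$ part of inertia. This quotient is generated by a generator $\alpha$ of inertia and a Frobenius $\phi$, with $\phi\alpha\phi^{-1}=\alpha^{\Nm q}$. We may assume that $\lambda(\alpha)=1$ and $\lambda(\phi)=0$. The decomposition group for $F_Q$ is then generated by $\alpha^{p^N}$ and $\phi$. As $\alpha$ acts trivially on $A$, the class $Xc$ is represented there by $g\mapsto c(\alpha^{-1}g\alpha)-c(g)$. This cocycle vanishes on $\alpha^{p^N}$. Its value on $\phi$ is
\[
c(\alpha^{\Nm q-1})=\frac{\Nm q-1}{p^N}\,c(\alpha^{p^N})=0,
\]
because $p^{2N}$ divides $\Nm q-1$ and $p^N$ kills $c$ on inertia.

Next, $Xc$ is fixed by $\Delta$. By \eqref{e:res}, a bounded $p$-power multiple of it is the restriction of some $c_0\in H^1(G_{F,S\cup Q},A)$. The places above $p$ split in $F_Q$, so $c_{0,v}\in\overline\Lambda_v$. For $c^*\in\Sel_T^*$, the local pairings of $c_0$ and $c^*$ vanish at $S$, and the reciprocity law gives $\sum_i\langle c_0,c^*\rangle_{q_i}=0$. Now $H^1(F_{q_i},A)/H^1_{\mathrm{ur}}$ is dual to $H^1_{\mathrm{ur}}(F_{q_i},T^*(1))=T^*(1)/(\phi_i-1)T^*(1)$. So the ramified parts of $c_0$ at $Q$ define a character of the cokernel in \eqref{e:bounded}. After multiplying by another bounded power of $p$, we may assume that $c_0$ is unramified at $Q$, that is, $c_0\in\Sel(A)$.

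Finally, restriction to a totally ramified extension is injective on unramified classes. By the first step, $c_0$ is locally trivial at $Q$. It therefore lies in the kernel in \eqref{e:bounded}, and a bounded power of $p$ kills it.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Proposition \ref{p:twist}]
Put $b=Ck+1$ and $N=b(k+1)$, and choose $Q$ as above. By Lemma \ref{l:bockstein} and the determinant trick, $\mathcal X$ is killed by
\[
P(X)=\det(p^CX\cdot1_k-X^2M_1-p^NM_2)
\]
for some $k\times k$ matrices $M_1,M_2$ over $\cO[X]$. We have $P\equiv X^kP_1\pmod{p^N}$, where $P_1\in\cO[X]$ satisfies $P_1(0)=p^{Ck}$.

Suppose that $P(\zeta-1)=0$ for all $\zeta\in\mu_{p^b}\smallsetminus\{1\}$. Then $P$ is zero in the torsion-free ring
\[
R=\cO[X]\big/\bigl(((1+X)^{p^b}-1)/X\bigr).
\]
In $R$ the element $X$ divides $p^b$. Hence $p^{bk}P_1\in p^NR$, and so $P_1\in p^bR$. Reducing to $R/XR=\cO/p^b$, we find that $p^b$ divides $p^{Ck}$. This contradicts the choice of $b$.

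So $P$ is non-zero at some non-trivial character of $\Delta$. The Selmer group of $V$ over $F_Q$ with conditions $\Lambda_v$ maps to $\mathcal S$ with kernel finitely generated over $\cO$. As it is a vector space, it too is killed by $P$. Its isotypic components are the spaces $\Sel(\theta)$ for the characters $\theta$ of $\Delta$. Hence $\Sel(\theta)=0$ for some non-trivial $\theta$. This character lies in $\Theta$ and has conductor $q_1\cdots q_s$. Fixing $q_2,\dots,q_s$ and varying $q_1$ gives the stated number of characters.
\end{proof}

\begin{theorem}\label{t:nonzero}
Suppose that $\rho_v$ is potentially crystalline with semisimple Frobenius for every $v\mid p$, and let $D$ be a regular submodule. The number of $\theta\in\Theta$ with conductor of norm at most $Y$ and with $\cL(V\otimes\theta,D)\neq0$ is $\gg Y/\log Y$.
\end{theorem}

\begin{proof}
The representation $\WD(V_v)$ is semisimple. So (V4) holds, and $D_v$ is a direct summand. By (V2) and duality, $H^2(M(D_v))=0$, so $\Psi_v$ is surjective. Therefore $x_v$ and $y_v$ both map $H^1_{\mathrm{cyc}}(F_v,V)$ onto $D_v^1/D_v$. By \eqref{e:cyc}, the kernel of $y_v$ is $H^1_f(F_v,V)$. Hence $\Lambda_v=\ker x_v$ has the same dimension as $H^1_f(F_v,V)$. With this choice, $\Sel(\theta)$ is the kernel of $x$ on $H^1(D,V\otimes\theta)$. It vanishes exactly when $\cL(V\otimes\theta,D)\neq0$, and Proposition \ref{p:twist} applies.
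\end{proof}

\section{Appendix: the projection from \texorpdfstring{$\End\Sym^m$}{End Sym}}

Let $U$ have basis $e_1,e_2$, and define $f_k$ and $g_j$ as in \S\ref{s:regular}, with $f_k=0$ for $|k|>n$. Let $\mathbf e_{ij}\in\End\Sym^mU$ send $g_j$ to $g_i$ and kill the other basis vectors. For $m\geq n$, the representation $U_{2n}=\Sym^{2n}U\otimes\det^{-n}$ of $\GL(U)$ occurs exactly once in $\End\Sym^mU$. The diagonal coefficients of the projection are computed in a different form in the appendix of \cite{HJ}. We also need the off-diagonal ones when $m=n$.

\begin{proposition}\label{p:plethysm}
There is a unique equivariant map $\pr:\End\Sym^mU\to U_{2n}$ such that
\[
\pr(\mathbf e_{jj})=B_jf_0,\qquad B_j=\sum_{s=0}^n(-1)^s\binom ns\binom js\binom{m-j}{n-s}.
\]
It satisfies $\pr(\mathbf e_{ij})\in Lf_{j-i}$. If $m=n$, then $\pr(\mathbf e_{ij})=(-1)^j\binom njf_{j-i}$.
\end{proposition}

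\begin{proof}
Any equivariant map sends $\mathbf e_{ij}$ into $Lf_{j-i}$, as one sees from the action of the diagonal torus. Let $\partial_1,\partial_2$ be the partial derivatives on the symmetric algebra of $U$. The rule
\[
(ae_1+be_2)^{2n}\otimes(e_1\wedge e_2)^{-n}\longmapsto(ae_1+be_2)^n(b\partial_1-a\partial_2)^n
\]
defines an equivariant embedding $U_{2n}\to\End\Sym^mU$. Comparing coefficients of $a^nb^n$, we see that it sends $\binom{2n}nf_0$ to
\[
\sum_s(-1)^s\binom ns^2e_1^{n-s}e_2^s\,\partial_1^{n-s}\partial_2^s .
\]
This operator multiplies $g_j$ by $n!\,B_j$. Take the transpose of the embedding with respect to the trace form and the invariant form on $U_{2n}$. Since $f_0$ pairs non-trivially only with itself among the $f_k$, a suitable multiple of the transpose sends $\mathbf e_{jj}$ to $B_jf_0$. Uniqueness follows from multiplicity one and $B_0=\binom mn\neq0$.

Now let $m=n$. The map $g_j^\vee\mapsto(-1)^j\binom nje_1^je_2^{n-j}$ sends evaluation at $(e_1,e_2)=(a,b)$ to $(ae_2-be_1)^n$. So it defines an equivariant isomorphism $(\Sym^nU)^\vee\cong\Sym^nU\otimes\det^{-n}$. Composing with multiplication of polynomials gives an equivariant map which sends $\mathbf e_{ij}=g_i\otimes g_j^\vee$ to $(-1)^j\binom njf_{j-i}$. It agrees with $\pr$ on $\mathbf e_{00}$, so it equals $\pr$.
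\end{proof}

\end{document}
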